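\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\cl}{\mathrm{cl}}

\title{Dominating Reals and Hechler Reals in Definable ccc Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah proved that a Suslin ccc forcing which adds an unbounded real adds a Cohen real. We study the corresponding problem for dominating reals. We show that a Suslin ccc forcing which adds a dominating real adds a Hechler real, provided that incompatibility is analytic for triples of conditions as well as for pairs. We also construct, in $\mathsf{ZFC}$, a coanalytic $\sigma$-centred forcing which adds a dominating real and no Hechler real.
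\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sh480} Shelah showed that every Suslin ccc forcing which adds an unbounded real adds a Cohen real. Recall that a forcing is \emph{Suslin} if its conditions are reals, and the set of conditions, the order and the incompatibility relation are analytic. The basic ccc forcing for adding a dominating real is Hechler forcing, and our goal is to determine whether it is minimal in the same sense.

\begin{question}\label{q}
Must a definable ccc forcing which adds a dominating real add a Hechler real?
\end{question}

The question is usually asked for Suslin forcings, and it belongs to the classification programme of \cite[Section 4]{Sh666}. The closest results known to us are the following. A dominating real followed by a Cohen real yields a Hechler real \cite{Truss}. So does the product of two forcings which both add dominating reals \cite{PalT}. Horowitz and Shelah \cite{HS} isolate a class of Suslin ccc forcings which add Hechler reals. In the negative direction, a nowhere dense ultrafilter gives a $\sigma$-centred forcing which adds a dominating real and no Cohen real, but such ultrafilters need not exist (see \cite{BS}). We quote this history from memory, and none of it is used in the proofs.

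The natural attempt at a positive answer is to divide $\omega$ into long intervals and to record which interval contains each value of the dominating real. This can fail, because a condition may demand that certain intervals be visited at regular times. One then has to read the real in blocks, and the blocks have to outlast the demands of all conditions at once.

We find such blocks using two devices from the analysis of the Laver Partition Theorem by Marcone and Osso \cite{MO}. The first is their proof, by ranks and overspill, of Miller's dichotomy between Hechler and Laver trees \cite{Miller}. The second is their use of the smooth tree $W^+$ associated with a tree $W$, which is wellfounded if $W$ is, and contains a Hechler tree otherwise. We use $W^+$ as a clock for the length of a block. If the clock is illfounded, a dominating real can keep it running forever, and the ccc then excludes a certain obstruction. The obstruction is analytic, so it is also absent for some wellfounded clock.

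\subsection{Main results}

\begin{definition}
A Suslin forcing is \emph{$3$-Suslin} if the set of triples of conditions with no common extension is analytic.
\end{definition}

A Suslin forcing in which compatible conditions have a greatest lower bound, given by a Borel function, is $3$-Suslin. The usual presentations of Hechler, amoeba and localization forcing are $3$-Suslin, as are the Mathias and Laver forcings associated with analytic filters.

\begin{theorem}\label{thm:A}
Let $\Q$ be a $3$-Suslin ccc forcing, and let $\dot g$ be a $\Q$-name for a dominating real. There is a continuous $\Psi\colon\baire\to\baire$ such that $\Q$ forces $\Psi(\dot g)$ to be a Hechler real over the ground model.
\end{theorem}

The Hechler real depends only on the given dominating real. So the result passes to subforcings, with no definability assumption on them.

\begin{corollary}
If a complete subforcing of a $3$-Suslin ccc forcing adds a dominating real, then it adds a Hechler real.
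\end{corollary}

On the other hand, the answer to Question \ref{q} is negative as soon as the set of conditions is allowed to be coanalytic.

\begin{theorem}\label{thm:B}
There is a $\sigma$-centred forcing which adds a dominating real and no Hechler real. Its set of conditions is coanalytic. Its order, and compatibility of any given finite number of conditions, are restrictions of Borel relations.
\end{theorem}

These theorems leave one case open. We do not know whether Theorem \ref{thm:A} holds for all Suslin ccc forcings, where incompatibility is assumed analytic only for pairs. The assumption on triples enters only through Lemma \ref{lem:fav}.

\section{Preliminaries}

We write $\cN$ for $\omega^{<\omega}$, call its elements \emph{nodes}, and use $\preceq$ for the prefix relation. All trees are nonempty subtrees of $\cN$. In forcing, $r\leq p$ means that $r$ is stronger.

\subsection{Hechler trees and smooth trees}

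For $s\in\cN$ and $h\colon\cN\to\omega$, let
\[H(s,h)=\{t\succeq s : t(i)\geq h(t\upto i)\text{ whenever }|s|\leq i<|t|\}.\]
We call $s$ the \emph{stem}. The set $[H(s,h)]$ consists of the $x\in\baire$ with $x\upto n\in H(s,h)$ for all $n\geq|s|$.

Hechler forcing $\D$ consists of the sets $H(s,h)$, ordered by inclusion. A real $x$ is a \emph{Hechler real} over a model $M$ if every dense open subset of $\D$ in $M$ has a member $H$ with $x\in[H]$. This tree version and the classical version of Hechler forcing add generics for each other (see \cite{Pal}), so the choice does not affect Question \ref{q}.

A \emph{front above $s$} is a set $F$ of proper extensions of $s$ such that every $x\in\baire$ extending $s$ has exactly one prefix in $F$. Every front is infinite.

For a tree $W$, let $W^+$ be the tree of all $u$ for which some $v\in W$ of the same length satisfies $v\leq u$ pointwise. If $W$ is wellfounded, then so is $W^+$, by K\H{o}nig's Lemma. If $W$ has a branch $f$ and $h(t)=\max_{i\leq|t|}f(i)$, then
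\begin{equation}\label{eq:smooth}
H(s,h)\subseteq s\cat W^+\quad\text{for every }s.
\end{equation}

\subsection{Some standard facts}

From \cite{Kechris} we use Lusin's separation theorem, $\mathbf{\Sigma}^1_1$-boundedness, number uniformization for coanalytic sets, the Jankov--von Neumann uniformization theorem, and the fact that the set of wellfounded trees is not analytic. We also use the following.
\begin{itemize}
\item (Novikov, \cite[29.22]{Kechris}.) If $X,Y$ are Polish and $A\subseteq X\times Y$ is analytic, then $\{x: A_x\text{ is comeagre}\}$ is analytic.
\item (Mycielski, \cite[19.1]{Kechris}.) A comeagre subset of $\cantor\times\cantor$ contains all pairs of distinct points of some nonempty perfect set.
\item (\cite{JS}, \cite[Section 3.6]{BJ}.) A Suslin ccc forcing, reinterpreted in a generic extension, is again Suslin and ccc.
\end{itemize}
The next lemma is essentially Talagrand's characterization of meagre filters.

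\begin{lemma}\label{lem:meagre}
Let $F$ be countably infinite, and let $\mathcal H\subseteq\mathcal P(F)$ be meagre and closed under supersets. There is a partition of $F$ into finite sets $(I_k)_{k\in\omega}$ such that every member of $\mathcal H$ meets all but finitely many $I_k$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.2.4]{BJ} there are such a partition and a set $X_0$ such that no member of $\mathcal H$ agrees with $X_0$ on infinitely many $I_k$. A set which misses infinitely many $I_k$ has a superset which agrees with $X_0$ on all of these.
\end{proof}

\subsection{A uniform version of the Hechler--Laver dichotomy}

For $Z\subseteq\cN$ and $\xi<\omega_1$, define
\[\cl_\xi Z=Z\cup\Big\{s:\exists^\infty n\ \ s\cat n\in\bigcup_{\eta<\xi}\cl_\eta Z\Big\}.\]
This rank analysis goes back to \cite{BD}. The map $Z\mapsto\cl_\xi Z$ is Borel, and it is monotone in $Z$ and in $\xi$. The proof below is the overspill argument of \cite[Theorem 3.1]{MO}, applied to a whole analytic family.

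\begin{lemma}\label{lem:HL}
Let $\mathcal A$ be an analytic set of pairs $(Z,s)$ such that $Z$ meets $H(s,h)$ for every $h$. There is $\alpha<\omega_1$ such that $s\in\cl_\alpha Z$ for all $(Z,s)\in\mathcal A$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of linear orders $L$ on subsets of $\omega$ for which there are $(Z,s)\in\mathcal A$ and sets $(Y_a)_{a\in L}$ such that:
\begin{itemize}
\item $Z\subseteq Y_a$ and $s\notin Y_a$ for every $a$;
\item if $a<_Lb$ and $t\notin Y_b$, then $t\cat n\notin Y_a$ for all but finitely many $n$.
\end{itemize}
Then $\mathcal L$ is analytic. If $a_0>_La_1>_L\cdots$, the second clause gives an $h$ such that the nodes of $H(s,h)$ of length $|s|+i$ lie outside $Y_{a_i}$. Then $H(s,h)$ misses $Z$, which is impossible.

So $\mathcal L$ consists of wellorders, and by boundedness some $\alpha<\omega_1$ is not the order type of a member of $\mathcal L$. If $(Z,s)\in\mathcal A$ and $s\notin\cl_\alpha Z$, the sets $(\cl_\xi Z)_{\xi<\alpha}$ would put a copy of $\alpha$ into $\mathcal L$.
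\end{proof}

\section{A Borel family of Laver trees}

In this section and the next, $\Q$ and $\dot g$ are as in Theorem \ref{thm:A}. By separation there is a Borel relation $C$ such that conditions $p,p',q$ have a common extension if and only if $C(p,p',q)$.

Fix a bijection $\#\colon\cN\to\omega$, and define $\dot d$ recursively by $\dot d(i)=\dot g(\#(\dot d\upto i))$. This is a continuous function of $\dot g$. Since $\dot g$ is dominating, for every $h$ in the ground model it is forced that
\begin{equation}\label{eq:dom}
\dot d\in[H(\dot d\upto n,h)]\quad\text{for all sufficiently large }n.
\end{equation}

\begin{definition}
A pair of conditions $(p,p')$ \emph{favours} $s$ if, for every $h$, some $r\leq p,p'$ forces $\dot d\in[H(s,h)]$. We say that $p$ favours $s$ if $(p,p)$ does.
\end{definition}

We will often use the following observation. If $r$ forces $\dot d\in[H(s,h)]$ and favours a node $t$ with $|t|\geq|s|$, then $t\in H(s,h)$.

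\begin{lemma}\label{lem:long}
Every condition favours arbitrarily long nodes.
\end{lemma}
\begin{proof}
Suppose that $r$ favours no node of length at least $n$. For each such node $s$ pick $h_s$ with $r\Vdash\dot d\notin[H(s,h_s)]$. Let $h(t)$ be the maximum of the $h_s(t)$ with $s\preceq t$ and $|s|\geq n$. Then $H(s,h)\subseteq H(s,h_s)$ whenever $|s|\geq n$, contradicting \eqref{eq:dom}.
\end{proof}

\begin{lemma}\label{lem:fav}
There is a coanalytic set $\mathrm{Fav}\subseteq\baire\times\baire\times\cN$ such that, for conditions $p$ and $p'$, we have $(p,p',s)\in\mathrm{Fav}$ if and only if $(p,p')$ favours $s$.
\end{lemma}
\begin{proof}
For each $\ell$ fix a countable maximal antichain deciding $\dot d\upto\ell$. A member of the $\ell$-th antichain, with $\ell\geq|s|$, is an \emph{exit} for $(s,h)$ if the value it assigns to $\dot d\upto\ell$ is not in $H(s,h)$. A condition forces $\dot d\in[H(s,h)]$ exactly when it is incompatible with all exits for $(s,h)$.

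Say that a family of conditions $(q_{s,n})_{s\in\cN,n\in\omega}$ is \emph{adequate for $h$} if, for each $s$, the set $\{q_{s,n}:n\in\omega\}$ is predense, and each of its members is either an exit for $(s,h)$ or incompatible with all such exits. Adequacy is the conjunction of an analytic and a coanalytic statement. Adequate families exist for every $h$: take the exits, together with a maximal antichain among the conditions incompatible with all of them. This uses only the ccc, so it remains true in generic extensions.

Use $\#$ to regard reals as functions $\cN\to\omega$, and fix a $\D$-name for a family adequate for the generic real. Let $M$ be the transitive collapse of a countable elementary submodel of a large $H(\chi)$ containing this name and the objects above. The set $B$ of Hechler reals over $M$ is Borel, and evaluating the name gives Borel functions $h\mapsto q_{s,n}(h)$ on $B$. For $h\in B$ the resulting family is adequate for $h$ in $M[h]$, and hence in $V$ by Mostowski absoluteness.

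We claim that every $f\in\baire$ is pointwise below a member of $B$. Let $H(v,k)\in M$, and let $D\in M$ be dense open in $\D^M$. Let $Z$ be the set of stems of members of $D$ below $H(v,k)$. In $M$, the set $Z$ meets every Hechler condition with stem $v$. By elementarity the same is true in $V$. So some member of $D$ below $H(v,k)$ has a stem whose new entries all dominate the corresponding entries of $f$. Starting with the empty stem and treating each $D$ in turn proves the claim.

Therefore only $h\in B$ need be considered in the definition of favouring. Thus $(p,p')$ favours $s$ if and only if for every $h\in B$ there is $n$ such that $q_{s,n}(h)$ is not an exit for $(s,h)$ and $C(p,p',q_{s,n}(h))$ holds. This condition is coanalytic.
\end{proof}

We now select, in a Borel way, enough favoured nodes to form Laver trees.

\begin{proposition}\label{prop:G}
There is a Borel map $(p,p')\mapsto G_{p,p'}\subseteq\cN$ such that, writing $G_p$ for $G_{p,p}$, the following hold for all conditions $p,p'$.
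\begin{enumerate}[(a)]
\item The pair $(p,p')$ favours every node of $G_{p,p'}$.
\item Every node of $G_{p,p'}$ has infinitely many immediate successors in $G_{p,p'}$.
\item $G_{p,p'}\subseteq G_p\cap G_{p'}$.
\item Every $r\leq p,p'$ favours arbitrarily long nodes of $G_{p,p'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By number uniformization and Lemma \ref{lem:long}, there is a partial function $\sigma$ with coanalytic graph such that, for every condition $r$ and every $n$, $\sigma(r,n)$ is a node of length at least $n$ favoured by $r$. For $r\in\Q$, the relation $\sigma(r,n)=s$ is also analytic, because it says that no other node is the value. Hence
\[A^0=\{(p,p',s):\exists r\leq p,p'\ \exists n\ \ s=\sigma(r,n)\}\]
is an analytic subset of $\mathrm{Fav}$. Take a Borel set $A^1$ with $A^0\subseteq A^1\subseteq\mathrm{Fav}$, and let
\[A_{p,p'}=A^1_{p,p'}\cap A^1_{p,p}\cap A^1_{p',p'}.\]
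This set still contains $A^0_{p,p'}$, so the sets $A_{p,p'}$ satisfy (a), (c) and (d).

Let $s\in A_{p,p'}$ and let $h$ be given. By (a), some $r\leq p,p'$ forces $\dot d\in[H(s,h)]$. Then $\sigma(r,|s|+1)$ belongs to both $H(s,h)$ and $A_{p,p'}\setminus\{s\}$. So Lemma \ref{lem:HL} applies to the analytic set
\[\{(A_{p,p'}\setminus\{s\},\,s):p,p'\in\Q,\ s\in A_{p,p'}\}.\]
Let $\alpha$ be the resulting ordinal, and set $G_{p,p'}=\cl_\alpha A_{p,p'}$.

Properties (c) and (d) are inherited. Property (b) holds at nodes of $A_{p,p'}$ by the choice of $\alpha$, and at the remaining nodes by the definition of $\cl_\alpha$. Finally, a pair which favours infinitely many immediate successors of $s$ favours $s$, so (a) follows by induction on the rank.
\end{proof}

\section{Extracting a Hechler real}

The next proposition chooses the blocks. The idea of turning a nonmeagre analytic family into a perfect antichain comes from the Cohen real theorem of \cite{Sh480}. Here the antichain appears only after passing to an illfounded clock.

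\begin{proposition}\label{prop:front}
For every node $s$ there are a front $F_s$ above $s$ and a partition of $F_s$ into finite sets $(I^s_k)_{k\in\omega}$ with the following property. If $p$ is a condition and $s\in G_p$, then $G_p$ meets $I^s_k$ for all but finitely many $k$.
\end{proposition}
\begin{proof}
Call a tree $W$ \emph{bad} if there is a continuous $f\colon\cantor\to\baire$ such that, for comeagre many pairs $(y,y')$,
\begin{equation}\label{eq:bad}
f(y)\in\Q,\qquad s\in G_{f(y)},\qquad G_{f(y),f(y')}\cap s\cat W^+=\emptyset.
\end{equation}
By Novikov's theorem, the set of bad trees is analytic.

We first show that every bad tree is wellfounded. Suppose that $W$ is bad and illfounded. By \eqref{eq:smooth} there is $h$ with $H(s,h)\subseteq s\cat W^+$. By Mycielski's theorem there is a nonempty perfect set $P$ such that \eqref{eq:bad} holds for all distinct $y,y'\in P$. For $y\in P$, use (a) to choose $r_y\leq f(y)$ forcing $\dot d\in[H(s,h)]$.

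Suppose that $y\neq y'$ and $r\leq r_y,r_{y'}$. By (d), $r$ favours some $t\in G_{f(y),f(y')}$ with $|t|\geq|s|$. Then $t\in H(s,h)\subseteq s\cat W^+$, contrary to \eqref{eq:bad}. So the $r_y$ form an uncountable antichain, which is impossible.

The wellfounded trees do not form an analytic set, so we can fix a wellfounded tree $W$ which is not bad. Let $F_s$ be the set of minimal extensions of $s$ outside $s\cat W^+$. This is a front above $s$. By Lemma \ref{lem:meagre}, it suffices to show that the analytic family
\[\mathcal H=\{X\subseteq F_s:\exists p\in\Q\ (s\in G_p\text{ and }G_p\cap F_s\subseteq X)\}\]
is meagre.

Suppose that it is not. By the Jankov--von Neumann theorem there is a Baire measurable map $X\mapsto p_X$ which chooses a witness for each $X\in\mathcal H$. This map is continuous on a set $\mathcal G\subseteq\mathcal H$ which is a dense $G_\delta$ subset of some nonempty basic open set.

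There is a continuous map $y\mapsto X_y$ from $\cantor$ to $\mathcal G$ such that $X_y\cap X_{y'}$ is finite for $y\neq y'$. To build it, keep $2^n$ finite approximations of equal length at stage $n$. Duplicate each of them. Then extend them one at a time into the $n$-th dense open set defining $\mathcal G$, padding all the others with zeros.

Let $f(y)=p_{X_y}$. Suppose that $y\neq y'$ and $t\in G_{f(y),f(y')}\cap s\cat W^+$. By (b), $t$ has infinitely many immediate successors in $G_{f(y),f(y')}$. By (b) and the wellfoundedness of $W^+$, each of these extends to a node of $G_{f(y),f(y')}\cap F_s$. By (c), all these nodes lie in $X_y\cap X_{y'}$, which is finite. Hence there is no such $t$, and $f$ witnesses that $W$ is bad. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We define certain nodes to be \emph{checkpoints}, and assign a node $\varphi(s)$ to each checkpoint $s$. The empty node is a checkpoint, with $\varphi(\langle\rangle)=\langle\rangle$. If $s$ is a checkpoint and $t\in I^s_k$, then $t$ is a checkpoint and $\varphi(t)=\varphi(s)\cat k$. Since the $F_s$ are fronts, $\varphi$ is well defined and every real $x$ extends infinitely many checkpoints. Let $\Phi(x)$ be the union of their values under $\varphi$. The map $\Phi$ is continuous, and we show that $\Phi(\dot d)$ is forced to be a Hechler real.

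Let $p$ be a condition, and let $D\subseteq\D$ be dense open. Put
\[Y=\{\varphi(s):s\in G_p\text{ is a checkpoint}\}.\]
By (d) and (b), some real has all but finitely many of its prefixes in $G_p$, so $Y\neq\emptyset$. By Proposition \ref{prop:front}, each $v\in Y$ has all but finitely many immediate successors in $Y$. So $Y$ contains a Hechler condition, and hence it contains some $H(v,h')\in D$. Choose a checkpoint $s\in G_p$ with $\varphi(s)=v$.

For each checkpoint $t$, let $h(t)$ exceed $u(|t|)$ for all $u$ in the finite set $\bigcup_{k<h'(\varphi(t))}I^t_k$. Let $h$ be $0$ at the other nodes. Then $x\in[H(s,h)]$ implies $\Phi(x)\in[H(v,h')]$, in any extension. By (a), some $r\leq p$ forces $\dot d\in[H(s,h)]$, and so it forces $\Phi(\dot d)\in[H(v,h')]$.
\end{proof}

\section{A coanalytic counterexample}

We now prove Theorem \ref{thm:B}. We let conditions make demands which take arbitrarily long countable times to meet, so that no single clock outlasts them all.

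\subsection{The forcing}

For $\theta<\omega_1$ we define operators $\Box_\theta$ on subsets of $\cN$, together with their duals $\Diamond_\theta Z=\cN\setminus\Box_\theta(\cN\setminus Z)$. Superscripts denote iteration.
\begin{align*}
\Box_0Z&=\{s:\forall^\infty n\ \ s\cat n\in Z\},\\
\Box_{\theta+1}Z&=\bigcup_{k\geq0}\ \bigcap_{j,m\geq1}\Box_\theta^j\,\Diamond_\theta^k\,\Box_\theta^m Z,\\
\Box_\lambda Z&=\bigcup_{\eta<\lambda}\ \bigcap_{\eta\leq\theta<\lambda}\Box_\theta Z\qquad(\lambda\text{ a limit}).
\end{align*}
Informally, $s\in\Box_{\theta+1}Z$ says that we can get from $s$ to $Z$ by taking control for $k$ consecutive moves of level $\theta$, however many moves come before and after them.

\begin{lemma}\label{lem:box}
Each $\Box_\theta$ is Borel and monotone, fixes $\emptyset$ and $\cN$, and satisfies $\Box_\theta X\cap\Box_\theta Y\subseteq\Box_\theta(X\cap Y)$. Consequently
\[\Box_\theta X\cap\Diamond_\theta Y\subseteq\Diamond_\theta(X\cap Y)\quad\text{and}\quad\Box_\theta X\subseteq\Diamond_\theta X.\]
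\end{lemma}
\begin{proof}
The consequences follow from the first sentence by duality. We prove the first sentence by induction, and only intersections at a successor level need an argument. Suppose that $k$ and $l$ witness $s\in\Box_{\theta+1}X$ and $s\in\Box_{\theta+1}Y$. For all $j,m\geq1$,
\[s\in\Box_\theta^j\,\Diamond_\theta^k\,\Box_\theta^l\,\Box_\theta^mX\ \cap\ \Box_\theta^j\,\Box_\theta^k\,\Diamond_\theta^l\,\Box_\theta^mY.\]
At each position at least one of the two operators is $\Box_\theta$. Applying the induction hypothesis at each position gives $s\in\Box_\theta^j\Diamond_\theta^{k+l}\Box_\theta^m(X\cap Y)$.
\end{proof}

A set $U\subseteq\cN$ is \emph{$\theta$-open} if $U\subseteq\Box_\theta U$, and \emph{open} if it is $\theta$-open for some $\theta<\omega_1$. Taking $k=0$ at successor steps, we see that a $\theta$-open set is $\theta'$-open for all $\theta'\geq\theta$. The $\theta$-open sets are closed under unions and finite intersections. Since $\cN$ is countable, the open sets form a topology. We write $\overline O$ for closure in this topology.

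Let $\mathbb P$ be the set of nonempty open sets, ordered by inclusion. It is $\sigma$-centred, because the open sets containing a given node form a centred family.

To present $\mathbb P$ definably, use pairs $(U,L)$ where $U\neq\emptyset$, $L$ is a wellorder of some type $\theta$, and $U$ is $\theta$-open. The recursion above produces, in a Borel way from $L$ and $s$, a Borel code for $\{Z:s\in\Box_\theta Z\}$. So the set of such pairs is coanalytic. The order is inclusion of first coordinates, and finitely many conditions are compatible exactly when their first coordinates have a common element. These relations are Borel.

\begin{lemma}
$\mathbb P$ adds a dominating real.
\end{lemma}
\begin{proof}
Let $S$ be the set of proper extensions of a node $s$. By induction, $S\cup\{s\}\subseteq\Box_\theta S$ for all $\theta$. If $U\ni s$ is $\theta$-open, then $s\in\Box_\theta(U\cap S)$, so $U\cap S\neq\emptyset$. Hence every condition contains arbitrarily long nodes.

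All the sets $H(s,h)$ are $0$-open. It follows that the nodes $s$ with $H(s,0)$ in the generic filter are the prefixes of a real $\dot d$. For every condition $U$, every $s\in U$ and every $h$, the condition $U\cap H(s,h)$ forces $\dot d\in[H(s,h)]$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $O$ be $\eta$-open. Then $\Diamond_\theta^nO\subseteq\overline O$ for all $\theta\geq\eta$ and $n\geq1$, and $\Diamond_\theta O=\overline O$ for all sufficiently large $\theta<\omega_1$.
\end{lemma}
\begin{proof}
For $\theta\geq\eta$ we have $O\subseteq\Box_\theta^k\Diamond_\theta O$ for every $k$. Therefore, for $n\geq1$,
\[\Diamond_\theta^nO\subseteq\bigcap_k\bigcup_{j,m\geq1}\Diamond_\theta^j\Box_\theta^k\Diamond_\theta^mO=\Diamond_{\theta+1}O.\]
So the sets $\Diamond_\theta O$ for $\theta\geq\eta$ increase, with unions at limits. They are constant from some countable $\theta_0$ on, with value $P\supseteq O$. It remains to show that $P=\overline O$.

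Since $\Diamond_{\theta_0}P=\Diamond_{\theta_0}^2O\subseteq P$, the complement of $P$ is open, and so $\overline O\subseteq P$. Conversely, let $s\in P$ and let $U\ni s$ be open. For large $\theta$ we have $s\in\Box_\theta U\cap\Diamond_\theta O\subseteq\Diamond_\theta(U\cap O)$. Hence $U$ meets $O$.
\end{proof}

\subsection{No Hechler real is added}

A Hechler real has infinitely many even entries, but it also has runs of odd entries which outlast any wellfounded clock from the ground model. We use the first property to find a condition which contradicts the second.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $U_0$ forces $\dot x$ to be a Hechler real. For a node $u$, let $O_u$ be the union of all conditions below $U_0$ which force $u\prec\dot x$. These open sets shrink as $u$ is extended, and they are disjoint for incomparable nodes. For $R\subseteq\cN$ let $O_R=\bigcup_{u\in R}O_u$. For finite $E\subseteq\cN$ and $h\colon\cN\to\omega$, let
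\[R(E,h)=\{u\cat a:u\notin E,\ a<h(u)\}.\]

\emph{Step 1: tame nodes.} Call $s$ \emph{tame} if there is a finite $E$ such that $s\notin\overline{O_{R(E,h)}}$ for every $h$. We find a dense open subset $K$ of $U_0$ consisting of tame nodes.

Enumerate $\cN$ as $(u_i)_{i\in\omega}$, and let $N_e=\{u_i:i<e\}$. If $u_c$ is not tame, choose for each $e$ a function $h_{c,e}$ with $u_c\in\overline{O_{R(N_e,h_{c,e})}}$. Let $h^*(u_i)$ be the maximum of the values $h_{c,e}(u_i)$ with $c,e\leq i$. For $e\geq c$ we have $R(N_e,h_{c,e})\subseteq R(N_e,h^*)$, and the latter sets decrease with $e$. So every node of the open set
\[K=U_0\setminus\bigcap_e\overline{O_{R(N_e,h^*)}}\]
is tame. Every condition below $U_0$ has an extension forcing $\dot x\in[H(v,h^*)]$ for some $v$. This extension is disjoint from $O_{R(N_e,h^*)}$ once $N_e$ contains all prefixes of $v$, so it is contained in $K$. Thus $K$ is dense in $U_0$.

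\emph{Step 2: finite data at each node.} Let $s\in K$, and let $E$ witness that $s$ is tame. Enlarging $E$, we may assume that it is a tree. If $s\in O_{u\cat a}$ then $u\in E$, so there is a longest node $v_s$ with $s\in O_{v_s}$. Define
\begin{align*}
E_s&=\{u\in E\cup\{v_s\}:u\succeq v_s\text{ and }s\in\overline{O_u}\},\\
R_s(h)&=\{u\cat a:u\succeq v_s,\ u\notin E_s,\ a<h(u)\}.
\end{align*}
The finite set $E_s$ contains $v_s$ and is closed under prefixes which extend $v_s$. The set $O_{R_s(h)}$ is covered by $O_{R(E,h)}$ together with finitely many $O_u$ such that $s\notin\overline{O_u}$. Hence
\begin{equation}\label{eq:tame}
s\notin\overline{O_{R_s(h)}}\quad\text{for every }h.
\end{equation}

Let $\ell_s=1+\max\{|u|:u\in E_s\}$, and let
\[D_s=K\cap\bigcup\{O_v:v\succeq v_s\text{ and }v(i)\text{ is even for some }i\geq\ell_s\}.\]
Since $\dot x$ is forced to have infinitely many even entries, $D_s$ is a dense open subset of $O_{v_s}$. For $t\in D_s$, let $w(s,t)$ be the shortest prefix of $v_t$ which extends $v_s$ and is not in $E_s$. It is an immediate successor of a member of $E_s$, and $v_t$ has an even entry after $w(s,t)$.

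\emph{Step 3: a wellfounded clock.} By Lemma \ref{lem:closure}, fix $\theta$ such that each of the countably many sets $O_u$ and $D_s$ is $\theta$-open and has its closure given by $\Diamond_\theta$. For a tree $W$ and $s\in K$, let
\[D_s(W)=\{t\in D_s:E_t\subseteq w(s,t)\cat W^+\}.\]
We claim that, if $W$ is illfounded, then
\begin{equation}\label{eq:clock}
s\in\Box_{\theta+1}D_s(W)\quad\text{for all }s\in K.
\end{equation}

Take $h$ as in \eqref{eq:smooth}, let $R=R_s(h)$, and let $B=\bigcup_{u\in R}\overline{O_u}$. Then $B\subseteq\Diamond_\theta O_R$, and $O_R$ is $\theta$-open. By Lemma \ref{lem:closure} and \eqref{eq:tame}, we have $s\notin\Diamond_\theta^nB$ for every $n$, that is, $s\in\Box_\theta^n(\cN\setminus B)$. Also, for $j,m\geq1$,
\[s\in O_{v_s}\subseteq\Box_\theta^jO_{v_s}\subseteq\Box_\theta^j\Diamond_\theta D_s\subseteq\Box_\theta^j\Diamond_\theta\Box_\theta^mD_s.\]
By Lemma \ref{lem:box}, $s\in\Box_\theta^j\Diamond_\theta\Box_\theta^m(D_s\setminus B)$. So $s\in\Box_{\theta+1}(D_s\setminus B)$.

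Now let $t\in D_s\setminus B$ and $u\in E_t$. Since $t\in\overline{O_u}$ and $t\notin B$, no prefix of $u$ is in $R$. Moreover $u$ extends $w(s,t)$, and no extension of $w(s,t)$ is in $E_s$. Hence $u\in H(w(s,t),h)\subseteq w(s,t)\cat W^+$. Thus $D_s\setminus B\subseteq D_s(W)$, and the claim follows.

The set of trees $W$ satisfying \eqref{eq:clock} is Borel, while the set of illfounded trees is not. So we can fix a \emph{wellfounded} $W$ satisfying \eqref{eq:clock}.

\emph{Step 4: the condition.} Fix $s_0\in K$. An \emph{initial piece} is an immediate successor of a member of $E_{s_0}$. A \emph{block} is a node $z\cat a$, where $a\in\omega$ and $z\in W^+$ has an even entry. Let $\mathcal B$ be the set of nodes which consist of an initial piece followed by finitely many blocks. Put
\[U=\{s\in K:u\cat a\in\mathcal B\text{ for all }u\in E_s\text{ and }a\in\omega\}.\]
Then $s_0\in U$. Suppose that $s\in U$ and $t\in D_s(W)$. Then $w(s,t)\in\mathcal B$, and each $u\in E_t$ has the form $w(s,t)\cat z$, where $z\in W^+$ has an even entry. So $t\in U$. By \eqref{eq:clock}, $U$ is $(\theta+1)$-open, so it is a condition below $U_0$.

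If $s\in U\cap O_u$, then $u\preceq v_s\prec v_s\cat0\in\mathcal B$. Hence $U$ forces that every prefix of $\dot x$ extends to a member of $\mathcal B$.

\emph{Step 5: the contradiction.} It suffices to show that the Hechler conditions whose stem does not extend to a member of $\mathcal B$ are dense. Let $H(v,h)$ be given. We may assume that $|v|\geq\ell_{s_0}$. Choose $y\in[H(v,h)]$ whose entries after $v$ are all odd.

Since $W^+$ is wellfounded, for each $n$ there is $n^*>n$ such that $\langle y(i),\dots,y(n^*-1)\rangle\notin W^+$ for all $i\leq n$. Let $n_1=|v|^*$ and $n_2=n_1^*$. Suppose that $y\upto n_2$ extends to some $b\in\mathcal B$, and fix a decomposition of $b$ into an initial piece and blocks.

The initial piece has length at most $|v|$, and every block which starts before position $|v|$ ends by position $n_1$. So some block starts at a position between $|v|$ and $n_1$. This block ends by position $n_2$, so all its entries are odd, contrary to the definition of a block. Hence $H(y\upto n_2,h)$ is the required extension of $H(v,h)$.
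\end{proof}

\begin{thebibliography}{MO26}

\bibitem[BJ95]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[BD85]{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985).

\bibitem[BS01]{BS} A. B{\l}aszczyk and S. Shelah, \emph{Regular subalgebras of complete Boolean algebras}, J. Symbolic Logic 66 (2001).

\bibitem[HS16]{HS} H. Horowitz and S. Shelah, \emph{On the classification of definable ccc forcing notions}, preprint, 2016.

\bibitem[JS88]{JS} J. Ihoda (H. Judah) and S. Shelah, \emph{Souslin forcing}, J. Symbolic Logic 53 (1988).

\bibitem[Kec95]{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[MO26]{MO} A. Marcone and G. M. Osso, \emph{Computable aspects of the Laver Partition Theorem}, arXiv preprint, August 2026.

\bibitem[Mil12]{Miller} A. W. Miller, \emph{Hechler and Laver trees}, arXiv:1204.5198.

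\bibitem[Pal13a]{PalT} J. Palumbo, \emph{Hechler forcing and its relatives}, Ph.D. thesis, UCLA, 2013.

\bibitem[Pal13b]{Pal} J. Palumbo, \emph{Unbounded and dominating reals in Hechler extensions}, J. Symbolic Logic 78 (2013).

\bibitem[She94]{Sh480} S. Shelah, \emph{How special are Cohen and random forcings, i.e.\ Boolean algebras of the subsets of reals modulo meagre or null}, Israel J. Math. 88 (1994).

\bibitem[She00]{Sh666} S. Shelah, \emph{On what I do not understand (and have something to say): Part I}, Fund. Math. 166 (2000).

\bibitem[Tru77]{Truss} J. Truss, \emph{Sets having calibre $\aleph_1$}, in Logic Colloquium 76, North-Holland, 1977.

\end{thebibliography}

\end{document}
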